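\documentclass{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}

\theoremstyle{definition}
\swapnumbers
\newtheorem{body}{}
\numberwithin{body}{section}
\newtheorem{corollary}[body]{Corollary}
\newtheorem{definition}[body]{Definition}
\newtheorem{lemma}[body]{Lemma}
\newtheorem{proposition}[body]{Proposition}
\newtheorem{theorem}[body]{Theorem}

\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\dia}{\lozenge}
\newcommand{\tot}{\blacklozenge}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Alg}{\mathfrak{A}}

\title{Strong completeness for complete Heyting algebras\\ is a large cardinal axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kocsis showed that the usual calculus of intuitionistic second-order propositional logic is not strongly complete for complete Heyting algebras. We determine whether any calculus is, allowing arbitrary axioms and any set of infinitary rules. Such a calculus exists if and only if a generic form of an extendible cardinal exists. There is none in the constructible universe, while rules with countably many premises suffice if there is a proper class of Woodin cardinals. The same equivalence holds for $T_1$-spaces, whereas Kripke frames require a genuine extendible cardinal. We also prove in ZFC that no countable set of infinitary rules suffices, even for countably many variables.
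\end{abstract}

\section{Introduction}

A complete Heyting algebra $H$ interprets the propositional quantifiers as meets and joins over all of its elements. In particular, Simmons' coderivative~\cite{simmons}
$$\nabla(x)=\inf\{\,y\sqcup(y\Rightarrow x)\mid y\in H\,\}$$
is definable. Kocsis~\cite{kocsis} recently used its least fixed point to find a semantic consequence $\Gamma\vDash\varphi$ that needs infinitely many of the assumptions in $\Gamma$. This refuted the strong completeness theorem stated in~\cite{su}.

His counterexample can be absorbed by one new rule with countably many premises. For provability logic, where the same obstruction occurs, Shamkanov~\cite{shamkanov} showed that an infinitary repair of this kind restores completeness. We ask whether second-order intuitionistic logic can be repaired at all. Call $\vDash$ \emph{$\kappa$-compact} if every consequence of a set of formulas follows from fewer than $\kappa$ of them. Some set of rules is strongly complete exactly when $\vDash$ is $\kappa$-compact for some $\kappa$.

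Our main result, Theorem~\ref{thm:main}, says that $\vDash$ is $\kappa$-compact if and only if for every $\alpha>\kappa$ some forcing extension $V[G]$ contains an elementary embedding
$$j:V_\alpha\to V[G]_\beta\quad\text{with}\quad j(\kappa)>\alpha.$$
The case $\kappa=\aleph_0$ gives Kocsis' theorem. If $V=L$, the condition fails for every $\kappa$, so no repair is possible. A proper class of Woodin cardinals makes it true for $\kappa=\aleph_1$, so that every counterexample to compactness contains a countable one. The same condition governs topological semantics in $T_1$-spaces. These statements allow arbitrarily many variables. For the usual countable language we prove, in ZFC, that no countable collection of infinitary rules is strongly complete, even if all valid formulas are taken as axioms (Theorem~\ref{thm:countable}).

The prototype for such results is Magidor's theorem~\cite{magidor} relating compactness of classical second-order logic to extendible cardinals. Ikegami and V\"a\"an\"anen~\cite{iv} studied compactness for Boolean-valued second-order logic, and Usuba~\cite{usuba} introduced generically extendible cardinals and related them to that logic. The passage between compactness and embeddings below follows this line of work. Our contribution is to show that intuitionistic propositional formulas reach exactly this strength.

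Kremer~\cite{kremer} interpreted classical second-order logic in the \emph{Kripke} semantics of the propositional quantifiers, and Zdanowski~\cite{zdanowski} records Kremer's expectation that the algebraic semantics is equally complex. The obstacle is that an arbitrary complete Heyting algebra has no accessibility relation, and its definable operators need not preserve infinite joins. We get around this with an infinite tower of Boolean intervals, each cut out by $\nabla$. The threads through the tower form a complete Boolean algebra by Tarski's fixed point theorem, however discontinuous the connecting maps may be. As far as compactness is concerned, the algebraic and Kripke semantics turn out to have different strengths (Theorem~\ref{thm:kripke}).

We do not address the weak completeness question raised in~\cite{kocsis}: our calculi may have all valid formulas among their axioms.

\paragraph{Outline.} Section~\ref{sec:prelim} collects definitions. Section~\ref{sec:towers} constructs the towers, and Section~\ref{sec:sets} extracts models of set theory from them. Section~\ref{sec:return} brings countermodels back from forcing extensions, and does not depend on the two sections before it. Section~\ref{sec:main} proves the main results.

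\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and semantics}

\begin{body}
We work in ZFC. Formulas are built from propositional variables using $\bot,\wedge,\vee,\rightarrow,\forall,\exists$. Except in Theorem~\ref{thm:countable}, there is one variable for each set. A formula is \emph{universal} if it consists of a possibly empty string of universal quantifiers followed by a quantifier-free formula. As in~\cite{kocsis}, we write $\sqsubseteq,\sqcap,\sqcup,\Rightarrow$ for the order and operations of an algebra. Boolean complement is written $-x$.
\end{body}

\begin{definition}
Let $H$ be a complete Heyting algebra and $v$ an assignment of elements of $H$ to variables. The value $\val{\psi}_v\in H$ is computed using the Heyting operations for the connectives, and the meet and join of the elements $\val{\psi}_{v(X\mapsto x)}$, $x\in H$, for $\forall X.\psi$ and $\exists X.\psi$ respectively. A \emph{countermodel} to $(\Gamma,\varphi)$ is a pair $(H,v)$ that gives value $\top$ to every member of the set $\Gamma$, but not to $\varphi$. We write $\Gamma\vDash\varphi$ if there is no countermodel.

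Restricting $H$ to the open set lattices of $T_1$-spaces gives the relation $\vDash_{T_1}$. Restricting it to the upset lattices of partial orders gives the Kripke consequence relation $\vDash_K$.
\end{definition}

\begin{body}\label{body:boolean}
If $p\sqsubseteq q\sqsubseteq\nabla(p)$, then the interval $[p,q]$ is a complete Boolean algebra. Indeed, for $x\in[p,q]$ the element $q\sqcap(x\Rightarrow p)$ meets $x$ in $p$, and its join with $x$ is $q\sqcap(x\sqcup(x\Rightarrow p))=q$.
\end{body}

\subsection{Calculi and compactness}

\begin{definition}
A \emph{rule} consists of a set of formulas, its premises, and one formula, its conclusion. A \emph{calculus} is a set of rules. It \emph{derives} $\varphi$ from $\Gamma$ if there is a well-founded derivation of $\varphi$ from members of $\Gamma$ by substitution instances of its rules. We call it \emph{strongly complete} if it derives $\varphi$ from $\Gamma$ exactly when $\Gamma\vDash\varphi$. Thus soundness is part of the definition.
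\end{definition}

\begin{proposition}\label{prop:calculus}
Let $\kappa$ be an infinite regular cardinal. There is a strongly complete calculus whose rules have fewer than $\kappa$ premises if and only if $\vDash$ is $\kappa$-compact. The same holds for $\vDash_{T_1}$ and $\vDash_K$.
\begin{proof}
By regularity, a derivation in such a calculus uses fewer than $\kappa$ assumptions. Conversely, fix $\kappa$ variables and take as rules all valid consequences $\Lambda\vDash\psi$ in these variables with $|\Lambda|<\kappa$. This calculus is sound because $\vDash$ is transitive and closed under substitution. Every valid consequence with fewer than $\kappa$ assumptions is an instance of one of its rules.
\end{proof}
\end{proposition}

\begin{body}
The format of the rules is immaterial here: the first half of the proof applies to any notion of derivation with a cardinal bound on the number of assumptions used.
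\end{body}

\subsection{Generic embeddings}

\begin{body}
All forcing is set forcing, and statements about generic extensions abbreviate statements about Boolean-valued models $V^B$. We write $\|\cdot\|$ for Boolean values and $V[G]_\beta$ for the $\beta$th level of the cumulative hierarchy of $V[G]$. For the maximum principle, Shoenfield absoluteness and Scott's theorem that $L$ has no measurable cardinal, see~\cite{jech}.
\end{body}

\begin{definition}
An infinite cardinal $\kappa$ is \emph{almost generically extendible} if for every ordinal $\alpha>\kappa$, in some forcing extension $V[G]$ there are an ordinal $\beta$ and an elementary embedding $j:V_\alpha\to V[G]_\beta$ with $j(\kappa)>\alpha$.
\end{definition}

\begin{body}
By restricting embeddings, it suffices to check this for arbitrarily large $\alpha$. Usuba's \emph{generically extendible} cardinals~\cite{usuba} satisfy the further requirement that $\kappa$ is the critical point of $j$. For $\kappa=\aleph_1$ the two notions coincide.
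\end{body}

\section{Towers of Boolean intervals}\label{sec:towers}

\begin{body}
Fix a signature consisting of the Boolean operations, unary operation symbols $\dia_i$ for $i\in I$, and a set of constants. We assume $0\in I$. In this section and the next, an \emph{algebra} is a Boolean algebra with arbitrary interpretations of the additional symbols.

A \emph{relational algebra} is the power set $\Pow(A)$ of a nonempty set, with arbitrary constants and with
$$\dia_iS=\{a\in A\mid aR_ib\text{ for some }b\in S\}$$
for binary relations $R_i$ on $A$, where $R_0$ is equality. We will translate identities in this signature into universal formulas.
\end{body}

\subsection{The theory of a tower}

\begin{body}
For each $n\in\mathbb N$ take variables $P_n,Q_n$, a variable $E_{n,i}$ for each $i\in I$, and a variable $C_n$ for each constant $c$. The interval from $P_n$ to $Q_n$ is the $n$th \emph{level}. We use the abbreviations
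\begin{align*}
X_{[n]}&:=P_n\vee(Q_n\wedge X),\\
D_{n,i}(X)&:=\big((E_{n,i}\wedge(X\rightarrow P_{n+1}))\rightarrow Q_{n+1}\big)_{[n]}.
\end{align*}
The variable $X$ occurs positively in $D_{n,i}(X)$, so this formula defines an order-preserving map in every Heyting algebra.
\end{body}

\begin{definition}
The set $\Theta$ consists of the following formulas, universally quantified over $X$ and $Y$, for all $n$, $i$ and $c$:
\begin{enumerate}
\item[(T1)] $P_n\rightarrow Q_n$ and $Q_n\rightarrow(X\vee(X\rightarrow P_n))$;
\item[(T2)] $D_{n,0}(P_{n+1})\leftrightarrow P_n$, $\ D_{n,0}(Q_{n+1})\leftrightarrow Q_n$, and, for $*\in\{\wedge,\vee\}$,
$$D_{n,0}(X_{[n+1]}*Y_{[n+1]})\leftrightarrow\big(D_{n,0}(X_{[n+1]})*D_{n,0}(Y_{[n+1]})\big);$$
\item[(T3)] $D_{n,0}(D_{n+1,i}(X_{[n+2]}))\leftrightarrow D_{n,i}(D_{n+1,0}(X_{[n+2]}))$;
\item[(T4)] $C_n\leftrightarrow D_{n,0}(C_{n+1})$.
\end{enumerate}
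\end{definition}

\begin{definition}
Associate a fresh propositional variable $X$ to each algebraic variable $x$. For a term $t$ in which the $\dia_i$ are nested at most $d$ deep, define a formula $t^{n,d}$ by
\begin{align*}
x^{n,0}&=X_{[n]}, & x^{n,d+1}&=D_{n,0}(x^{n+1,d}),\\
c^{n,d}&=C_n, & (\dia_it)^{n,d+1}&=D_{n,i}(t^{n+1,d}),\\
0^{n,d}&=P_n, & (s\sqcup t)^{n,d}&=s^{n,d}\vee t^{n,d},\\
1^{n,d}&=Q_n, & (s\sqcap t)^{n,d}&=s^{n,d}\wedge t^{n,d},
\end{align*}
and $(-t)^{n,d}=Q_n\wedge(t^{n,d}\rightarrow P_n)$. This formula reads its arguments at level $n+d$ and returns its result at level $n$.

For a set $\Sigma$ of identities, $\Gamma(\Sigma)$ consists of $\Theta$ and the formulas
$$\forall\overline X.\ s^{n,d}\leftrightarrow t^{n,d}\qquad(n\in\mathbb N)$$
for each identity $s(\overline x)=t(\overline x)$ in $\Sigma$, with $d$ least possible. Finally, $\varphi_0$ denotes $Q_0\rightarrow P_0$.
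\end{definition}

\subsection{Models of the theory}

\begin{lemma}\label{lem:kripke-model}
If $\Sigma$ holds in a relational algebra, then $(\Gamma(\Sigma),\varphi_0)$ has a Kripke countermodel.
\begin{proof}
Let $\Pow(A)$ satisfy $\Sigma$. Take worlds $(n,a)$ and $(n,a,i)$ for $n\in\mathbb N$, $a\in A$, $i\in I$, with the partial order generated by
$$(n,a)<(n,a,i),\qquad (n,a,i)<(n+1,b)\ \text{ whenever } aR_ib.$$
Interpret $Q_n$ as the set of worlds with first coordinate at least $n$, and put
$$P_n=Q_n\setminus\{(n,a)\mid a\in A\},\qquad E_{n,i}=Q_{n+1}\cup\{(n,a,i)\mid a\in A\}.$$
These are upsets. Every strict successor of a world in $Q_n$ lies in $P_n$, which gives (T1). The upsets between $P_n$ and $Q_n$ are exactly the sets
$$S^{(n)}=P_n\cup\{(n,a)\mid a\in S\}\qquad(S\subseteq A).$$
Interpret $C_n$ as $c^{(n)}$.

We claim that $D_{n,i}(S^{(n+1)})=(\dia_iS)^{(n)}$. Both sides belong to level $n$, so we need only test the worlds $(n,a)$. The only world above $(n,a)$ in $E_{n,i}\setminus Q_{n+1}$ is $(n,a,i)$. Hence $(n,a)$ belongs to the left side exactly when $(n,a,i)$ does not force $S^{(n+1)}\rightarrow P_{n+1}$. This says that $aR_ib$ for some $b\in S$, as claimed.

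Since $\dia_0$ is the identity, (T2)--(T4) follow. Under any assignment to $\overline X$, the values of $\overline X_{[n+d]}$ have the form $\overline S^{(n+d)}$, and by induction $t^{n,d}$ has value $t(\overline S)^{(n)}$. So the translated identities hold. As $A$ is nonempty, $\varphi_0$ fails.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:threads}
If $\Gamma(\Sigma)\nvDash\varphi_0$, then $\Sigma$ holds in a nontrivial complete algebra.
\begin{proof}
Take a countermodel, and let $p_n,q_n,c_n$ be the values of $P_n,Q_n,C_n$. By (T1) and~\ref{body:boolean}, $B_n=[p_n,q_n]$ is a complete Boolean algebra. The formula $D_{n,i}$ defines an order-preserving map $d_{n,i}:B_{n+1}\to B_n$. Write $h_n=d_{n,0}$, and consider the set of \emph{threads}
$$\Alg=\Big\{x\in\prod_nB_n\ \Big|\ x_n=h_n(x_{n+1})\text{ for all }n\Big\}.$$
By (T2) the $h_n$ are Boolean homomorphisms, so $\Alg$ is a Boolean subalgebra of the product. It is nontrivial because $p_0\ne q_0$. It is also the set of fixed points of the order-preserving map $x\mapsto(h_n(x_{n+1}))_n$ on a complete lattice. By Tarski's theorem~\cite{tarski}, $\Alg$ is therefore complete in the induced order.

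By (T4), $(c_n)_n$ is a thread, which we use to interpret $c$. For a thread $x$, set $(\dia_ix)_n=d_{n,i}(x_{n+1})$. This is a thread, since (T3) gives
$$h_n(d_{n+1,i}(x_{n+2}))=d_{n,i}(h_{n+1}(x_{n+2}))=d_{n,i}(x_{n+1}).$$
Given threads $\overline x$, assign their coordinates $\overline x_{n+d}$ to $\overline X$. Induction on the definition of $t^{n,d}$ shows that its value is the $n$th coordinate of $t(\overline x)$. Hence each identity of $\Sigma$ holds in $\Alg$, coordinate by coordinate.
\end{proof}
\end{lemma}

\begin{body}
Infinite joins in $\Alg$ need not be computed coordinatewise, so $\Alg$ need not inherit atoms from the levels. A metric counterpart of this completeness phenomenon is Baillon's theorem on decreasing intersections of hyperconvex spaces~\cite{baillon}.
\end{body}

\section{From complete algebras to the cumulative hierarchy}\label{sec:sets}

\begin{body}
We now choose identities whose complete models give levels of the cumulative hierarchy in forcing extensions. Expressing second-order conditions by identities of power set algebras goes back to Thomason~\cite{thomason}. Forcing enters because our algebras are only known to be complete.
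\end{body}

\subsection{Standard algebras}

\begin{definition}
A \emph{standard algebra} is a relational algebra $\Pow(V_\alpha)$, for a limit ordinal $\alpha>\omega$, with one operator for each of the following relations and for each of their converses:
\begin{enumerate}
\item equality, the total relation, $\in$ and $\notin$;
\item a strict well-ordering $\prec$ of $V_\alpha$;
\item the relations $\pi_0,\pi_1$, which relate an ordered pair to its first and second coordinate respectively;
\item for each first-order $\in$-formula $\psi(y,x_1,\dots,x_k)$, the relation $\{(f_\psi(b),b)\mid b\in V_\alpha\}$. Here $f_\psi:V_\alpha\to V_\alpha$ sends the code of a tuple $\overline a$ to a witness for $\exists y\,\psi(y,\overline a)$ in $V_\alpha$ whenever there is one.
\end{enumerate}
Tuples are coded by iterated pairing, starting from the $\prec$-least element as the code of the empty tuple. We write $\tot$ for the operator of the total relation, and $\eps x$ for $x\sqcap-\dia_\succ x$. Thus $\eps S$ is the singleton of the least element of a nonempty set $S$.

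Let $\Sigma_0$ be the countable set of identities without constants that hold in all standard algebras.
\end{definition}

\begin{proposition}\label{prop:representation}
Let $\Alg$ be a nontrivial complete algebra satisfying $\Sigma_0$. The range $B$ of $\tot$ is a complete Boolean subalgebra of $\Alg$. If $G\subseteq B$ is a generic ultrafilter, then in $V[G]$ there is a homomorphism of $\Alg$ onto a relational algebra $\Pow(A)$. In this algebra, for each nonempty $S$, we have $\tot S=A$ and $\eps S$ is a singleton contained in $S$.
\begin{proof}
The following facts hold in standard algebras and are expressible by identities, so they hold in $\Alg$. Here $\dia$ is any of the operators and $\dia'$ is its converse.
\begin{enumerate}
\item[(a)] $\dia$ preserves order, $x\sqsubseteq-\dia'{-}\dia x$, and $\dia{-}\dia'{-}x\sqsubseteq x$.
\item[(b)] $x\sqsubseteq\tot x=\tot\tot x$, $\ \tot{-}\tot x=-\tot x$, and $\dia(\tot y\sqcap x)=\tot y\sqcap\dia x$.
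\item[(c)] $\eps x\sqsubseteq x$, $\ \tot\eps x=\tot x$, and $\eps x\sqcap y=\eps x\sqcap\tot(\eps x\sqcap y)$.
\end{enumerate}
By (a), every operator has a right adjoint and so preserves all joins. With (b), this shows that $B$ is closed under joins and complements.

Identify $x$ and $y$ if $b\sqcap x=b\sqcap y$ for some $b\in G$. By (b) this is a congruence. Write $[x]$ for the class of $x$. For $b\in B$ we have $b\sqcap x=0$ exactly when $b\sqcap\tot x=0$, so
\begin{equation}\label{eq:nonzero}
[x]\ne0\quad\text{if and only if}\quad\tot x\in G.
\end{equation}
In particular $\tot[x]=1$ whenever $[x]\ne0$. For a family $(x_k)$ in $V$ we have $\tot(t\sqcap\bigsqcup_kx_k)=\bigsqcup_k\tot(t\sqcap x_k)$. By genericity and~\eqref{eq:nonzero},
\begin{equation}\label{eq:joins}
\text{every atom below }\Big[\bigsqcup_kx_k\Big]\text{ lies below some }[x_k].
\end{equation}

Let $Z\subseteq\Alg$ be the range of $\eps$. For $s\in Z$, the last law in (c) shows that $[s]\sqcap[y]$ is always $[s]$ or $0$. So $[s]$ is zero or an atom. If $[x]\neq0$, then $[\eps x]$ is an atom below $[x]$, by (c) and~\eqref{eq:nonzero}. The quotient is therefore atomic, and every atom has the form $[s]$ with $s\in Z$. Let $A$ be its set of atoms.

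Take any $S\subseteq A$ in $V[G]$. Choose a name $\dot N$ for $\{s\in Z\mid[s]\in S\}$, and form in $V$ the element
$$x=\bigsqcup_{s\in Z}\big(\|\check s\in\dot N\|\sqcap s\big).$$
By~\eqref{eq:joins}, the atoms below $[x]$ are exactly those in $S$. Thus the quotient is the full power set of $A$ in $V[G]$.

Finally, $\eps x\ne0$ whenever $x\ne0$, so every $x\in\Alg$ is the join of the $s\in Z$ below it. Hence $\dia x$ is the join of the corresponding $\dia s$. By~\eqref{eq:joins}, an atom lies below $\dia[x]$ exactly when it lies below $\dia a$ for some atom $a\sqsubseteq[x]$. So $\dia$ is induced by a relation on $A$.
\end{proof}
\end{proposition}

\subsection{Translating first-order theories}

\begin{body}\label{body:qf}
Consider algebras in which $\tot0=0$ and $\tot x=1$ for $x\ne0$. In nontrivial algebras of this kind, every quantifier-free condition is uniformly equivalent to an equation $u=0$: use symmetric difference for equations, $\sqcup$ for conjunctions, and $-\tot u=0$ for $u\ne0$. We identify conditions with these equations. It follows that every quantifier-free condition without constants which holds universally in all standard algebras also holds in the algebra $\Pow(A)$ of Proposition~\ref{prop:representation}. In both settings, ``$x$ is a singleton'' is the condition that $x\ne0$ and $\eps x=x$.
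\end{body}

\begin{definition}
In a standard algebra, $\dia_{\pi_0}\{a\}\cap\dia_{\pi_1}\{b\}=\{(a,b)\}$, and $\eps1$ is the singleton of the code of the empty tuple. So for each $\psi(y,\overline x)$ there is a term $t_\psi(\overline x)$ that computes $f_\psi$ on singletons. Define quantifier-free conditions $\psi^\circ$ by preserving equality and the connectives, and setting
$$(x\in y)^\circ:=(x\sqsubseteq\dia_\in y),\qquad(\exists y\,\psi(y,\overline x))^\circ:=\psi^\circ(t_\psi(\overline x),\overline x).$$
Let $T$ be a set of first-order sentences in a language consisting of $\in$ and constants. The set $\Sigma_T$ consists of $\Sigma_0$, the conditions that each constant of the language is a singleton, and the conditions $\psi^\circ(\overline c)$ for $\psi(\overline c)\in T$. Put $\Gamma_T=\Gamma(\Sigma_T)$.
\end{definition}

\begin{theorem}\label{thm:interpretation}
The set of universal formulas $\Gamma_T$ has the following properties.
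\begin{enumerate}
\item If $T$ holds in an expansion of $(V_\alpha,\in)$ for some limit $\alpha>\omega$, then $\Gamma_T\nvDash_K\varphi_0$.
\item If $\Gamma_T\nvDash\varphi_0$, then in some forcing extension $T$ holds in an expansion of $(V[G]_\beta,\in)$ for some limit $\beta>\omega$.
\end{enumerate}
\begin{proof}
In the first case a standard algebra, with the evident constants, satisfies $\Sigma_T$. Apply Lemma~\ref{lem:kripke-model}.

In the second case, Lemma~\ref{lem:threads} and Proposition~\ref{prop:representation} give a relational algebra $\Pow(A)$ in $V[G]$ that satisfies $\Sigma_T$. Work in $V[G]$, and let $\in^*$ be the relation inducing $\dia_\in$. By~\ref{body:qf}, each $t_\psi$ sends singletons to singletons, and $\psi^\circ(y,\overline x)$ implies $\psi^\circ(t_\psi(\overline x),\overline x)$ for singletons $y,\overline x$. Induction on $\psi$ now shows that $\psi^\circ$ expresses satisfaction of $\psi$ in $(A,\in^*)$. So this structure satisfies $T$, as well as every $\in$-sentence true in all the ground model levels $V_\alpha$ with $\alpha>\omega$ a limit.

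Again by~\ref{body:qf}, the operators $\dia_\ni$ and $\dia_{\not\ni}$ are induced by the converse of $\in^*$ and by the complement of that converse, and the following conditions hold:
\begin{itemize}
\item if $x\ne0$, then $x\sqcap-\dia_\ni x\ne0$;
\item if $y$ is a singleton and $x\sqsubseteq\dia_\in y$, then $(-\dia_\ni{-}x)\sqcap(-\dia_{\not\ni}x)\ne0$.
\end{itemize}
The first says that $\in^*$ is well-founded. The last term in the second denotes the set of elements whose members are exactly the elements of $x$. So the second says that every subset of the extension of an element is itself the extension of an element.

Thus $(A,\in^*)$ collapses to a transitive set $M$ that contains all subsets of its members. By the transfer of $\in$-sentences, $M$ satisfies that $\omega$ exists, that there is no largest ordinal, that the cumulative hierarchy exists up to each ordinal, and that every set lies in one of its levels. As $M$ computes power sets correctly, $M=V[G]_\beta$ for a limit $\beta>\omega$.
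\end{proof}
\end{theorem}

\section{Returning from a forcing extension}\label{sec:return}

\begin{body}
Throughout this section, $\Gamma$ and $\varphi$ belong to the ground model. Given a $B$-name $\dot X$ for a nonempty set, its \emph{global elements} are the names $x$ with $\|x\in\dot X\|=1$, identified when forced to be equal. They form a set. By the maximum principle, operations on $\dot X$ act on global elements, and $\dot X$ is forced to consist of the values of its global elements.
\end{body}

\begin{lemma}\label{lem:return}
If $\Gamma\nvDash\varphi$ holds in some forcing extension, then it holds in $V$.
\begin{proof}
After passing below a condition, we have names $(\dot H,\dot v)$ forced to be a countermodel. The global elements of $\dot H$ form a Heyting algebra $H$, and $\dot v$ gives a valuation in it. For any family in $H$, the global element forced to be its join is its least upper bound in $H$, and likewise for meets. So $H$ is complete.

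By induction on $\psi$, for every valuation in $H$ the element $\val\psi\in H$ is forced to be the value of $\psi$ in $\dot H$. The quantifier steps use the description of joins and meets just given, and the fact that global elements exhaust $\dot H$. Hence $H$ carries a countermodel.
\end{proof}
\end{lemma}

\begin{body}
This standard construction can produce an algebra without points even when $\dot H$ is a topology. Spaces need a different argument. Recall that a space is $T_D$ if each point is isolated in its own closure. Both $T_1$-spaces and partial orders with the upset topology are $T_D$. For a subset $x$ of a space, let $\tau x$ be the set of points having a punctured neighbourhood contained in $x$. This point-set coderivative preserves finite intersections, and the interior of $x$ is $x\cap\tau x$. In a $T_D$-space $\tau x\subseteq\tau\tau x$, since each point has a base of punctured neighbourhoods that are open.
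\end{body}

\begin{lemma}\label{lem:return-spaces}
If $(\Gamma,\varphi)$ has a countermodel on a $T_D$-space in some forcing extension, possibly the trivial one, then $\Gamma\nvDash_{T_1}\varphi$ holds in $V$.
\begin{proof}
Let $\dot Y$ be a $B$-name forced to carry such a countermodel. Let $\mathfrak B$ be the complete Boolean algebra of global elements of the power set of $\dot Y$. The global open sets form the algebra $H=\{x\in\mathfrak B\mid x\sqsubseteq\tau x\}$ of Lemma~\ref{lem:return}.

Let $S$ be the set of triples $(U,y,k)$, where $U$ is an ultrafilter on $B$, $y$ is a global element of $\dot Y$, and $k\in\mathbb N$. For $x\in\mathfrak B$ put
$$\widehat x=\{(U,y,k)\in S\mid\|y\in x\|\in U\}.$$
This is a Boolean homomorphism, and $\widehat x$ is infinite whenever $x\ne0$. So it embeds $\mathfrak B$ in $\Pow(S)$ modulo finite sets. Sikorski's theorem~\cite{sikorski} says that a homomorphism into a complete Boolean algebra extends along any embedding. We obtain a Boolean homomorphism $r:\Pow(S)\to\mathfrak B$ that vanishes on finite sets and satisfies $r(\widehat x)=x$.

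Put $tW=\widehat{\tau(rW)}$ for $W\subseteq S$. The map $t$ preserves finite intersections, ignores finite changes to $W$, and satisfies $tW\subseteq ttW$. Declare $W$ open if $W\subseteq tW$. This is a topology, and it is $T_1$ because cofinite sets are open. The interior of $W$ is $W\cap tW$, so $x\mapsto\widehat x$ commutes with interior. Moreover, if $s\in tW$, then $(W\cap tW)\cup\{s\}$ is open.

\medskip\noindent\textbf{Claim.} For every open $W$ and every point $s=(U,y,k)$, there is $x\in H$ such that $W$ and $\widehat x$ agree on a neighbourhood of $s$.

If $s\in W$, take $x=1$. Suppose that $s\notin W$. Applying $r$ to $W\subseteq tW$ shows that $rW\in H$. Let $x\in H$ be $rW$ with the closure of $\{y\}$ removed. Then $s\notin\widehat x$. By the $T_D$ property, $x$ and $rW$ are forced to agree on a punctured neighbourhood of $y$. So if $N$ is the set on which $W$ and $\widehat x$ agree, then $\|y\in\tau(rN)\|=1$. Hence $s\in N\cap tN$, which proves the claim.

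\medskip We now show by induction that $\val\psi_{\widehat v}=\widehat{\val\psi_v}$ for all valuations $v$ in $H$. The connectives are immediate, since Boolean operations and interior are preserved. For the quantifiers, note that restriction to an open subspace is surjective on open sets and preserves implication and all joins and meets. Truth at $s$ therefore depends only on the germs at $s$ of the finitely many sets assigned to the free variables. By the claim and the induction hypothesis,
$$\bigcup_{W\text{ open}}\val\psi_{\widehat v(X\mapsto W)}=\bigcup_{x\in H}\widehat{a_x},\qquad\text{where }a_x=\val\psi_{v(X\mapsto x)},$$
and similarly for intersections. Let $a$ be the join of the $a_x$ in $\mathfrak B$. For each $y$, the maximum principle supplies a single $x\in H$ with $\|y\in a_x\|=\|y\in a\|$. So the displayed union is $\widehat a$, which settles $\exists$. The same argument applied to complements identifies the intersection with the image of the meet of the $a_x$ in $\mathfrak B$. Taking interiors settles $\forall$.

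Since $x\mapsto\widehat x$ is injective, it carries the countermodel on $H$ to one on $S$.
\end{proof}
\end{lemma}

\section{The strength of strong completeness}\label{sec:main}

\subsection{The equivalence}

\begin{theorem}\label{thm:main}
The following are equivalent for every infinite cardinal $\kappa$.
\begin{enumerate}
\item The relation $\vDash$ is $\kappa$-compact.
\item Its restriction to universal formulas is $\kappa$-compact.
\item The relation $\vDash_{T_1}$ is $\kappa$-compact.
\item The cardinal $\kappa$ is almost generically extendible.
\end{enumerate}
\begin{proof}
Clearly (1) implies (2). Assume (2) or (3), and take a limit ordinal $\alpha>\kappa$. Let $T$ consist of the elementary diagram of $(V_\alpha,\in)$, with a constant $c_a$ for each $a\in V_\alpha$, and the sentences
$$d_\xi\in c_\kappa\quad(\xi\le\alpha),\qquad d_\xi\in d_\eta\quad(\xi<\eta\le\alpha)$$
in new constants $d_\xi$. A subset $T'\subseteq T$ of size less than $\kappa$ mentions a set of indices $\xi$ of order type less than $\kappa$. It therefore holds in an expansion of $V_\alpha$.

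Every subset of $\Gamma_T$ of size less than $\kappa$ lies in $\Gamma_{T'}$ for such a $T'$, taken in the same language. By Theorem~\ref{thm:interpretation}(1), it has a Kripke model in which $\varphi_0$ fails. By Lemma~\ref{lem:return-spaces} it also has such a model on a $T_1$-space. Either of our assumptions thus gives $\Gamma_T\nvDash\varphi_0$.

By Theorem~\ref{thm:interpretation}(2), $T$ holds in an expansion of some $V[G]_\beta$. Sending $a$ to the value of $c_a$ gives an elementary embedding $j:V_\alpha\to V[G]_\beta$. The ordinal $j(\kappa)$ contains an increasing sequence of length $\alpha+1$, so $j(\kappa)>\alpha$. This proves (4).

\medskip Now assume (4). We prove (1) and (3) together, reading ``countermodel'' in the appropriate sense. Suppose that $(\Lambda,\varphi)$ has a countermodel for every $\Lambda\subseteq\Gamma$ of size less than $\kappa$. Choose a bijection $e:\lambda\to\Gamma$ from a cardinal. Take a limit $\alpha>\kappa,\lambda$ such that $V_\alpha$ contains $\Gamma$, $\varphi$ and a countermodel for each such $\Lambda$. Being a countermodel is absolute to limit levels of the hierarchy above $\omega$. So $V_\alpha$ satisfies:
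\begin{quote}
for every map $f$ from an ordinal below $\kappa$ into $\Gamma$, there is a countermodel to $(\operatorname{ran}f,\varphi)$.
\end{quote}
Take $j:V_\alpha\to V[G]_\beta$ with $j(\kappa)>\alpha$. The map $j\circ e:\lambda\to j(\Gamma)$ belongs to $V[G]$, hence to $V[G]_\beta$, and $\lambda<j(\kappa)$. By elementarity, $V[G]$ contains a countermodel to $(\{j(\psi)\mid\psi\in\Gamma\},j(\varphi))$. On formulas, $j$ is an injective renaming of variables. So $V[G]$ contains a countermodel to $(\Gamma,\varphi)$. Lemma~\ref{lem:return} or Lemma~\ref{lem:return-spaces} gives one in $V$.
\end{proof}
\end{theorem}

\begin{body}\label{body:woodin}
To apply the theorem we use Woodin's stationary tower, in the following form (see~\cite[Chapter~2]{larson}). If $\delta$ is a Woodin cardinal and $\omega_1<\alpha<\delta$, then forcing with the full tower $\mathbb P_{<\delta}$, below the set of countable subsets of $\alpha$, gives an elementary embedding $j:V\to M\subseteq V[G]$. Here $M$ is transitive, $j(\delta)=\delta$, $V[G]_\delta\subseteq M$, and $\alpha$ is countable in $M$.
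\end{body}

\begin{corollary}\label{cor:independence}
Complete Heyting algebra semantics has a strongly complete calculus if and only if there is an almost generically extendible cardinal. Moreover:
\begin{enumerate}
\item If there is a proper class of Woodin cardinals, then there is such a calculus in which every rule has countably many premises.
\item If $V=L$, then there is no such calculus.
\item If there is such a calculus, then $L$ has an inaccessible cardinal.
\end{enumerate}
The same statements hold for $T_1$-spaces.
\begin{proof}
Compactness passes to larger cardinals, and the premise sets of a calculus have bounded size. So the equivalence follows from Proposition~\ref{prop:calculus} and Theorem~\ref{thm:main}. The remaining arguments are standard.

For (1), the embedding of~\ref{body:woodin} has $j(\omega_1)>\alpha$ and $j(V_\alpha)=V[G]_{j(\alpha)}$. Its restriction to $V_\alpha$ is as required for $\kappa=\aleph_1$.

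For (2) and (3), let $\kappa$ be almost generically extendible. Take $\alpha=\beth_\alpha>\kappa$ and a corresponding $j:V_\alpha\to V[G]_\beta$. Its critical point $\delta$ satisfies $\omega<\delta\le\kappa$. If $V=L$, then $V_\alpha$ satisfies that every set is constructible, and so $V[G]_\beta\subseteq L$. But $V[G]_\beta$ contains
$$\{X\in\Pow(\delta)\cap L\mid\delta\in j(X)\},$$
which then makes $\delta$ measurable in $L$. This contradicts Scott's theorem and proves (2).

For (3), $\delta$ is regular because $j$ fixes every map from a smaller ordinal into $\delta$. Suppose that $\gamma<\delta$ and that $f\in L$ injects $\delta$ into $\Pow(\gamma)$. Then $X=j(f)(\delta)$ is a constructible subset of $\gamma$, so $j(X)=X$. By elementarity, $X=f(\xi)$ for some $\xi<\delta$. Hence $j(f)(\xi)=X$, contradicting the injectivity of $j(f)$. So $\delta$ is inaccessible in $L$.
\end{proof}
\end{corollary}

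\begin{body}
The Woodin cardinals in (1) are sufficient but far from optimal in consistency strength; see~\cite{usuba}. Compactness also has a consequence that mentions no quantifiers.
\end{body}

\begin{corollary}
Assume that there is a proper class of Woodin cardinals, and let $\mathcal V$ be a variety of Heyting algebras. If every countable subalgebra of a Heyting algebra $A$ embeds into a complete member of $\mathcal V$, then so does $A$.
\begin{proof}
Take a variable $X_a$ for each $a\in A$. Let $\Gamma$ contain the formulas saying that $a\mapsto X_a$ preserves the Heyting operations and constants, and the universal closures of the identities of $\mathcal V$, written as equivalences. For $a\ne\top$, the hypothesis shows that no countable subset of $\Gamma$ entails $X_a$. By $\aleph_1$-compactness, some homomorphism from $A$ to a complete member of $\mathcal V$ does not send $a$ to $\top$. The product of these homomorphisms is the required embedding.
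\end{proof}
\end{corollary}

\subsection{Countably many variables}

\begin{body}
In a countable language one can take all continuum many valid consequences as rules. The next theorem shows that countably many never suffice. Since there are only countably many formulas, this remains true when all valid formulas are added as axioms.
\end{body}

\begin{theorem}\label{thm:countable}
Restrict the language to a countably infinite set of variables. No countable calculus is strongly complete for $\vDash$, for $\vDash_{T_1}$ or for $\vDash_K$.
\begin{proof}
Let $\sigma(x)$ be a $\Sigma^1_2$ formula whose complement $\{x\subseteq\omega\mid\neg\sigma(x)\}$ is not $\Sigma^1_2$ in any real parameter. A universal $\Sigma^1_2$ formula provides one. For $x\subseteq\omega$, let $T_x$ consist of the sentences $c\subseteq\omega$ and $\sigma(c)$, together with $n\in c$ for $n\in x$ and $n\notin c$ for $n\notin x$, all written using $\in$ and one constant $c$. The sets $\Gamma_{T_x}$ lie in a common countable language, and $x\mapsto\Gamma_{T_x}$ is a Borel map.

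If $\sigma(x)$ holds, then $(V_{\omega+\omega},\in,x)$ satisfies $T_x$. By Theorem~\ref{thm:interpretation}(1) and Lemma~\ref{lem:return-spaces}, $(\Gamma_{T_x},\varphi_0)$ has a countermodel in each of the three semantics. Conversely, a countermodel in any of them makes $\sigma(x)$ true in a forcing extension, by Theorem~\ref{thm:interpretation}(2), and hence in $V$ by Shoenfield absoluteness. So in each semantics, $\Gamma_{T_x}$ entails $\varphi_0$ exactly when $\sigma(x)$ fails.

On the other hand, derivability in a countable calculus is $\Sigma^1_2$ in a real coding the calculus. It asserts that there are a well-ordered set of formulas containing the conclusion, and a choice of rules and substitutions, such that each formula is an assumption or follows from earlier ones by the chosen instance. A strongly complete countable calculus would therefore contradict the choice of $\sigma$.
\end{proof}
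\end{theorem}

\subsection{Comparison with Kripke semantics}

\begin{body}
Magidor~\cite{magidor} proved that classical second-order logic is $\kappa$-compact exactly when some cardinal $\delta\le\kappa$ is \emph{extendible}. This means that for every $\alpha>\delta$ there is, in $V$, an elementary $j:V_\alpha\to V_\beta$ with critical point $\delta$ and $j(\delta)>\alpha$. In view of~\cite{kremer}, one expects the same answer for Kripke semantics. The towers give a short proof, which also shows where the forcing disappears.
\end{body}

\begin{theorem}\label{thm:kripke}
The relation $\vDash_K$ is $\kappa$-compact if and only if there is an extendible cardinal $\delta\le\kappa$.
\begin{proof}
Given such a $\delta$, the second half of the proof of Theorem~\ref{thm:main} applies with $V[G]=V$, and no return to the ground model is needed.

For the converse, use the notation of Lemma~\ref{lem:threads} and let $e_n$ be the value of $E_{n,0}$. Then $h_n=w_n\circ u_n$, where
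$$u_n(x)=q_{n+1}\sqcup(e_n\sqcap(x\Rightarrow p_{n+1})),\qquad w_n(y)=p_n\sqcup(q_n\sqcap(y\Rightarrow q_{n+1})).$$
Add to $\Theta$ the universal formulas saying that $q_{n+1}\sqsubseteq e_n\sqsubseteq\nabla(q_{n+1})$, and that the maps
$$u_n:B_{n+1}\to[q_{n+1},e_n],\qquad w_n:[q_{n+1},e_n]\to B_n$$
preserve complements. These formulas hold in the model of Lemma~\ref{lem:kripke-model}, where both maps act as complementation on copies of $\Pow(A)$.

In any lattice of upsets, meets are intersections, so $u_n$ and $w_n$ send nonempty unions to intersections. As $w_n$ preserves complements, it also sends nonempty intersections to unions. Hence $h_n$ preserves all unions. The threads are then closed under coordinatewise unions, so $\Alg$ and its complete subalgebra $B$ are complete fields of sets. In particular $B$ has an atom, which generates a generic ultrafilter lying in $V$.

Thus, for Kripke countermodels to the enlarged theory, Theorem~\ref{thm:interpretation}(2) holds with $V[G]=V$. If $\vDash_K$ is $\kappa$-compact, the first half of the proof of Theorem~\ref{thm:main} now gives embeddings $j:V_\alpha\to V_\beta$ in $V$ with $j(\kappa)>\alpha$, for all limit $\alpha>\kappa$. The argument in its second half then shows that classical second-order logic is $\kappa$-compact. Magidor's theorem finishes the proof.
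\end{proof}
\end{theorem}

\begin{body}
If there is a proper class of Woodin cardinals but no extendible cardinal, then complete Heyting algebras and $T_1$-spaces have strongly complete calculi, and Kripke frames have none. For the class of all topological spaces, our arguments show that an almost generically extendible cardinal is necessary and that an extendible cardinal is sufficient. We have not determined the exact strength in that case.
\end{body}

\end{document}
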